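\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\w}{\omega}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\JJ}{\mathbb J}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\newcommand{\game}{\mathsf G}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\sub}{\subseteq}
\newcommand{\cat}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Universally meager sets in iterations]{Universally meager sets in countable support iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E35, 54D20. Secondary: 03E15, 03E17.}
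\keywords{Universally meager set, Baire property, Miller forcing, Sacks property, Rothberger space, Hurewicz space.}

\begin{document}

\begin{abstract}
Haberl, Szewczak and Zdomskyy bounded by $\w_1$ the size of universally meager sets in the Miller and Goldstern--Judah--Shelah models. We prove that in these models every set with the Baire property relative to each perfect set is a union of $\w_1$ Borel sets. More generally, we determine when their bound holds after a countable support iteration of suitably definable proper forcings: it holds if and only if $\nonM=\w_1$. Some restriction on the iterands is necessary, since we construct an iteration with the Sacks property which adds a $\gamma$-set of size $\w_2$. We also find a totally imperfect Hurewicz space which is not Rothberger in the Miller model. The last two results solve problems of the same authors.
\end{abstract}

\maketitle

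\section{Introduction}

\begin{defn}[\cite{Zak1,LNS}]
A set $X\sub 2^\w$ is \emph{universally meager} if all its Borel isomorphic copies in $2^\w$ are meager. It is \emph{universally categorical} if $f^{-1}[X]$ has the Baire property for each continuous $f\colon\w^\w\to2^\w$.
\end{defn}

Grzegorek~\cite{Grz} constructed in ZFC a universally meager set of size $\nonM$, the least size of a non-meager set. Upper bounds have been obtained model by model, see \cite{Mil,BS02}. Haberl, Szewczak and Zdomskyy \cite[Theorem~1.2]{HSZ} established the bound $\w_1$ in the Miller model and in the model of Goldstern, Judah and Shelah~\cite{GJS}. Their proof covers iterations of forcings with the property $(\dagger)$ of Repov\v{s} and Zdomskyy~\cite{RZ}.

We strengthen the conclusion of their theorem and give a necessary and sufficient condition for it. We call a forcing \emph{tame} if a certain game on it is determined (Definition~\ref{def:game}). This class includes the forcings with $(\dagger)$ and large classes of definable ones.

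\begin{thm}\label{thm:tame}
A forcing $\PP$ is tame in each of the following cases.
\begin{enumerate}
\item[(a)] $\PP$ has property $(\dagger)$.
\item[(b)] $\PP$ forces that the set of ground model reals is meager.
\item[(c)] $\PP$ consists of the $I$-positive Borel sets, where $I$ is a $\mathbf\Pi^1_1$ on $\mathbf\Sigma^1_1$ $\sigma$-ideal on a Polish space.
\item[(d)] There is a measurable cardinal and $\PP$ is Suslin, i.e., its set of conditions, its order and its incompatibility relation are analytic.
\end{enumerate}
\end{thm}

A set $X\sub2^\w$ has the \emph{restricted Baire property} if $X\cap P$ has the Baire property in $P$ for all perfect $P\sub2^\w$. If $X\cap P$ is always meager in $P$, then $X$ is \emph{perfectly meager}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $V[G]$ be an extension of a model of GCH by a countable support iteration of length $\w_2$ of tame proper forcings of size at most $\w_1$. The following are equivalent in $V[G]$.
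\begin{enumerate}
\item $\nonM=\w_1$.
\item All universally meager sets have size at most $\w_1$.
\item Every universally categorical set is a union of $\w_1$ Borel sets.
\item There are at most $\w_2$ universally categorical sets.
\item Whenever a comeager set $R_f\sub\w^\w$ is assigned to each continuous $f\colon\w^\w\to2^\w$, some $\w_1$ of the sets $f[R_f]$ cover $2^\w$.
\end{enumerate}
If cofinally many iterands are the Miller forcing, then the equivalence persists with perfectly meager sets in {\rm(2)} and sets with the restricted Baire property in {\rm(3)} and {\rm(4)}.
\end{thm}

Thus Grzegorek's set has the largest possible size in all these models. A measurable cardinal stays measurable along the iteration, so in its presence the theorem applies to arbitrary iterations of proper Suslin forcings. For the two models treated in \cite{HSZ} we obtain the following, without large cardinals.

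\begin{cor}\label{cor:models}
In the Miller and Goldstern--Judah--Shelah models, every set with the restricted Baire property is a union of $\w_1$ Borel sets. Hence there are only $\mathfrak c$ such sets, and those of size $\w_2$ contain perfect sets.
\end{cor}

The last assertion contains \cite[Theorem~1.2]{HSZ}. Statements like (3) and (4) were obtained in ccc extensions by Larson, Neeman and Shelah \cite{LNS,LS}. A measure counterpart of the covering lemma behind (5) is due to Larson and Zapletal~\cite{LZ}, and Goto~\cite{Goto} applied it to universally null sets.

Tameness cannot be dropped from Theorem~\ref{thm:main}, and our example has strong covering properties. A set $X\sub2^\w$ is \emph{Rothberger} if one can cover it by choosing one set from each term of any given sequence of its open covers. It is \emph{Hurewicz} if and only if every $G_\delta$ set containing $X$ contains a $\sigma$-compact set containing $X$ \cite[Theorem~5.7]{JMSS}. An \emph{$\w$-cover} of $X$ is a family of open sets such that each finite subset of $X$ lies in one of them. Finally, $X$ is a \emph{$\gamma$-set} if each $\w$-cover of $X$ has members $U_n$, $n\in\w$, such that every point of $X$ belongs to almost all $U_n$.

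All $\gamma$-sets are Rothberger and Hurewicz~\cite{GN,JMSS}. Rothberger sets are \emph{totally imperfect}, i.e., have no perfect subsets, and totally imperfect Hurewicz sets are universally meager \cite[Proposition~2.3]{Zak1}.

\begin{thm}\label{thm:gamma}
Assume CH. There is a countable support iteration of length $\w_2$ of proper forcings of size $\w_1$ which has the Sacks property and adds a $\gamma$-set of size $\w_2$. In the extension $\nonM=\operatorname{cof}(\mathcal N)=\w_1$, and there is a universally meager Rothberger set of size $\w_2$.
\end{thm}

Problem~6.4 of \cite{HSZ} asks whether an iteration of this form can produce a Rothberger space of size $\w_2$ without adding Cohen reals. By Theorem~\ref{thm:gamma} it can. The answer to Problem~6.5 of that paper is positive as well.

\begin{thm}\label{thm:hur}
The Miller model contains a totally imperfect Hurewicz subset of $2^\w$ of outer measure one. In particular, this set is not Rothberger.
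\end{thm}

\section{Property $(\dagger)$ and tame forcings}

Forcings are taken to be atomless and are equipped with their separative preorders. We write $\dot G$ for the name of the generic filter and $\theta$ for a sufficiently large regular cardinal. Borel sets and continuous maps are reinterpreted in extensions. The basic clopen set determined by a finite sequence $s$ is $[s]$.

\begin{defn}
A forcing $\PP$ has \emph{property $(\dagger)$} if, whenever $M\prec H(\theta)$ is countable, $\PP\in M$, $p\in\PP\cap M$, and $\cD$ is a countable family of dense subsets of $\PP\cap M$, some $q\le p$ forces that $\dot G$ meets all members of $\cD$.
\end{defn}

The members of $\cD$ need not belong to $M$. Enlarging $\cD$, we can make $q$ an $(M,\PP)$-generic condition. A subset of $\PP\cap M$ is dense exactly when it contains the range of a map $\varphi$ on $\PP\cap M$ with $\varphi(r)\le r$ for all $r$. By \cite[Lemma~2.2]{HSZ}, our definition therefore agrees with the one in \cite{RZ,HSZ}. It is essentially Shelah's strong properness \cite[Chapter~IX, \S2]{She}.

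\begin{thm}[{\cite[Theorem~2.5]{HSZ}}]\label{thm:iter}
Property $(\dagger)$ is preserved by countable support iterations.
\end{thm}

\begin{lem}\label{lem:pres}
A non-meager subset $Y$ of a Polish space remains non-meager after forcing with a poset $\PP$ having $(\dagger)$.
\end{lem}

\begin{proof}
Let $\dot O_n$, $n\in\w$, be names for dense open sets, let $p\in\PP$, and take a countable $M\prec H(\theta)$ containing these objects and the space. For $r\in\PP\cap M$ and $n\in\w$, the basic open sets which some extension of $r$ forces into $\dot O_n$ have dense union. Pick $y\in Y$ in all these unions. By elementarity, each set $\{r\in\PP\cap M:r\Vdash y\in\dot O_n\}$ is dense in $\PP\cap M$. So some $q\le p$ forces $y\in\bigcap_n\dot O_n$.
\end{proof}

The next game is a variant of Zapletal's category game. Lemmas~\ref{lem:game}(2) and~\ref{lem:det} adapt his analysis of category preservation for forcings given by $\sigma$-ideals \cite[Chapter~3]{Zap}.

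\begin{defn}\label{def:game}
Let $L(\PP)$ be the set of all $\la q_n:n\in\w\ra\in\PP^\w$ such that some condition forces ``$q_n\in\dot G$ for infinitely many $n$''. In round $n$ of the game $\game(\PP,p)$, player One chooses $p_n\le p$ and player Two replies with $q_n\le p_n$. One wins if $\la q_n:n\in\w\ra\in L(\PP)$. The forcing $\PP$ is \emph{tame} if $\game(\PP,p)$ is determined for every $p\in\PP$.
\end{defn}

\begin{lem}\label{lem:game}
\begin{enumerate}
\item $\PP$ has $(\dagger)$ if and only if One has a winning strategy in $\game(\PP,p)$ for every $p$.
\item If $\PP$ is proper and Two has a winning strategy in $\game(\PP,p)$, then some $q\le p$ forces that the set of ground model reals is meager.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Assume $(\dagger)$. During the play, One builds an increasing chain of countable elementary submodels of $H(\theta)$ whose union $M$ contains $\PP$, $p$ and all moves. By bookkeeping, he plays every condition of $M$ below $p$ infinitely often. Then for each $k$ the set
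\[
\{q_n:n\ge k\}\cup\{r\in\PP\cap M:r\perp p\}
\]
is dense in $\PP\cap M$. The condition $q\le p$ given by $(\dagger)$ shows that One wins.

Conversely, let $M$, $p$ and $\cD=\{D_n:n\in\w\}$ be given, and let One follow a winning strategy belonging to $M$. Two can choose $q_n\in M$ below $p_n$ and below a member of each of $D_0,\dots,D_n$, and then all moves stay in $M$. A condition forcing infinitely many $q_n$ into $\dot G$ lies below $p$ and forces that $\dot G$ meets every $D_n$.

(2) Take a countable $M\prec H(\theta)$ containing $\PP$, $p$ and a winning strategy $\sigma$ for Two. Let $\{a_i:i\in\w\}$ list the conditions of $M$ below $p$. For nonempty $s\in\w^{<\w}$, let $q_s$ be the last reply of $\sigma$ to the moves $a_{s(0)},\dots,a_{s(|s|-1)}$. At the position determined by any $s\in\w^{<\w}$, the replies of $\sigma$ to all possible next moves form a set in $M$ which is dense below $p$. Its intersection with $M$ is $\{q_{s\cat i}:i\in\w\}$.

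Let $q\le p$ be $(M,\PP)$-generic and $G\ni q$ be generic. For every $s$ there is $i$ with $q_{s\cat i}\in G$. Hence
\[
\{y\in\w^\w:q_{y\uhr n}\in G\text{ for infinitely many }n\}
\]
is a dense $G_\delta$ set. It contains no $y\in V$, since such a $y$ would describe a play in $V$ which follows $\sigma$ and is won by One.
\end{proof}

\begin{cor}\label{cor:dich}
A tame proper forcing either has $(\dagger)$, or has a condition forcing that the set of ground model reals is meager.
\end{cor}

\begin{lem}\label{lem:det}
Suppose that $\PP\sub\w^\w$ and $L(\PP)=A\cap\PP^\w$, where $A\sub(\w^\w)^\w$. If $A$ is analytic, or if $A$ is $\mathbf\Sigma^1_2$ and there is a measurable cardinal, then $\PP$ is tame.
\end{lem}

\begin{proof}
Write $A$ as the projection of a set $B\sub(\w^\w)^\w\times2^\w$ which is Borel in the first case and coanalytic in the second. Fix $p$. Let $\game^*$ be the modification of $\game(\PP,p)$ in which One ends round $n$ by choosing $r_n\le q_n$ and $w(n)\in2$, and wins if $(\la r_n:n\in\w\ra,w)\in B$.

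This is a game on a tree of size at most $\mathfrak c$, and its payoff is a continuous preimage of $B$ when the set of moves is discrete. In the first case it is determined by Borel determinacy \cite[Theorem~20.5]{Kec}. In the second case we use Martin's theorem that coanalytic games on a set smaller than a measurable cardinal are determined (\cite{Mar}, see \cite[\S4]{Nee}).

Weakening the terms of a sequence in $L(\PP)$ gives a sequence in $L(\PP)$. So a winning strategy for One in $\game^*$ yields one in $\game(\PP,p)$.

Suppose that $\sigma$ is a winning strategy for Two in $\game^*$. Before round $n$ of $\game(\PP,p)$, Two keeps for each $s\in2^n$ a position $\pi_s$ of $\game^*$ which follows $\sigma$ and in which the bits played form $s$. Given One's move $p_n$, she goes through these positions in turn. She enters $p_n$ as One's move in the first of them, enters the reply of $\sigma$ as One's move in the second, and so on. The last reply $r_n$ lies below all the others. She plays $r_n$ in $\game(\PP,p)$, and obtains $\pi_{s\cat j}$ by ending the current round of $\pi_s$ with $(r_n,j)$.

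If $\la r_n:n\in\w\ra\in L(\PP)$, there is $w$ with $(\la r_n:n\in\w\ra,w)\in B$. Then One wins the play $\bigcup_n\pi_{w\uhr n}$ against $\sigma$, which is impossible. So Two wins $\game(\PP,p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Case (a) follows from Lemma~\ref{lem:game}(1).

(b) Let $\dot F_n$ name an increasing sequence of closed nowhere dense sets covering $2^\w\cap V$. Two chooses binary sequences $s_0\subsetneq s_1\subsetneq\cdots$ and replies $q_n$ forcing $[s_n]\cap\dot F_n=\emptyset$. If infinitely many $q_n$ were in the generic filter, the ground model real $\bigcup_ns_n$ would not be covered. So Two wins.

(c) Let $Z$ be the underlying space. The assumption on $I$ means that $\{c:A_c\notin I\}$ is analytic for each analytic $A\sub\w^\w\times Z$. Identify each condition with one of its indices in a universal analytic set. The generic filter consists of the ground model Borel sets containing the generic point \cite[\S2.1]{Zap}. Thus $\la B_n:n\in\w\ra\in L(\PP)$ if and only if $\bigcap_k\bigcup_{n\ge k}B_n\notin I$. This is an analytic condition on the indices, and Lemma~\ref{lem:det} applies.

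(d) In terms of the given analytic relations, $\la q_n:n\in\w\ra\in L(\PP)$ means
\[
\exists q\in\PP\ \forall k\ \forall r\ \bigl(r\le q\rightarrow\exists n\ge k\ \neg(r\perp q_n)\bigr).
\]
This is a $\mathbf\Sigma^1_2$ condition, so Lemma~\ref{lem:det} applies again.
\end{proof}

\section{Tame forcings and universally meager sets}

The first lemma isolates a covering statement from the method of \cite[Theorem~3.3]{HSZ}.

\begin{lem}\label{lem:cover}
In $V$, assign a dense $G_\delta$ set $R_f\sub\w^\w$ to each continuous $f\colon\w^\w\to2^\w$. Every $\PP$ with property $(\dagger)$ forces $2^\w=\bigcup_{f\in V}f[R_f]$.
\end{lem}

\begin{proof}
Let $\tau$ name an element of $2^\w$, let $p\in\PP$, and take a countable $M\prec H(\theta)$ containing $\PP,p,\tau$. Put $p_\emptyset=p$. Recursively, let $\{p_{s\cat i}:i\in\w\}$ list the conditions of $M$ below $p_s$ which decide $\tau(|s|)$. Define a continuous map $f$ by letting $f(y)(n)$ be the value of $\tau(n)$ decided by $p_{y\uhr(n+1)}$. Write $R_f=\bigcap_nO_n$ with $O_n$ dense open. The sets
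\[
D_{s,n}=\{p_t:t\supsetneq s,\ [t]\sub O_n\}\cup\{r\in\PP\cap M:r\perp p_s\}
\]
are dense in $\PP\cap M$. Indeed, if $r\in M$ is compatible with $p_s$, then $p_{s\cat i}\le r$ for some $i$, and $s\cat i$ has an extension $t$ with $[t]\sub O_n$.

Let $q\le p$ force that $\dot G$ meets all $D_{s,n}$, and let $G\ni q$ be generic. In $V[G]$ choose $\emptyset=s_0\subsetneq s_1\subsetneq\cdots$ with $p_{s_n}\in G$ and $[s_{n+1}]\sub O_n$. Then $y=\bigcup_ns_n$ belongs to $R_f$, and $f(y)=\tau^G$.
\end{proof}

For the restricted Baire property we reflect non-meager sets to a Cantor set added by the Miller forcing. The idea comes from Bartoszy\'nski's proof that perfectly meager sets are universally meager in the Miller model~\cite{Bar}. Elekes and P\'alfy~\cite{EP} used such a reflection for sets without the Baire property. We need a version in which a given map is injective on the Cantor set.

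A set is \emph{everywhere non-meager} in a space if it is non-meager in each nonempty open subset of that space. For $u\sub\w^{<\w}$ put $[u]=\bigcup_{s\in u}[s]$.

\begin{lem}\label{lem:miller}
Let $f\colon\w^\w\to2^\w$ be continuous and nowhere constant. The Miller forcing adds a Cantor set $C\sub\w^\w$ such that $f\uhr C$ is injective, and $Y\cap C$ is everywhere non-meager in $C$ whenever $Y$ is an everywhere non-meager subset of $\w^\w$ in the ground model.
\end{lem}

\begin{proof}
Enumerate $\w^{<\w}$ as $\{t_i:i\in\w\}$. Starting with $u_\emptyset=\{\emptyset\}$, choose finite sets $u_\sigma\sub\w^{<\w}$ for $\sigma\in\w^{<\w}$ so that
\begin{itemize}
\item each member of $u_{\sigma\cat k}$ properly extends a member of $u_\sigma$;
\item for $s\in u_\sigma$ and $i\le k$, the sequence $s\cat t_i$ has at least two extensions in $u_{\sigma\cat k}$;
\item the images under $f$ of the sets $[s]$, $s\in u_{\sigma\cat k}$, are pairwise disjoint.
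\end{itemize}
This is possible because $f$ is continuous and takes infinitely many values on each nonempty open set. For the Miller real $m$, put $C=\bigcap_n[u_{m\uhr n}]$. This is a Cantor set on which $f$ is injective. The nonempty sets $C\cap[s]$, for $s\in\bigcup_nu_{m\uhr n}$, form a base of $C$.

Let $\dot O_n$ name dense open subsets of $C$. Fix a Miller tree $p$ with stem $\sigma_\emptyset$, and $s_0\in u_{\sigma_\emptyset}$. It suffices to find $y\in Y\cap[s_0]$ and $q\le p$ forcing $y\in\bigcap_n\dot O_n$.

We define conditions $p_\eta$ with stems $\sigma_\eta$ for $\eta\in\w^{<\w}$, starting with $p_\emptyset=p$. Let $\sigma_\eta\cat k_j$, where $k_0<k_1<\cdots$, be the immediate successors of $\sigma_\eta$ in $p_\eta$. Since $\dot O_{|\eta|}$ is forced to be dense open, we can choose $p_{\eta\cat j}\le p_\eta$ with stem extending $\sigma_\eta\cat k_j$, and $v_{\eta\cat j}\sub u_{\sigma_{\eta\cat j}}$, such that each member of $u_{\sigma_\eta\cat k_j}$ has an extension in $v_{\eta\cat j}$ and
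\[
p_{\eta\cat j}\Vdash C\cap[v_{\eta\cat j}]\sub\dot O_{|\eta|}.
\]
By the second requirement on the sets $u_\sigma$, the set $H_\eta$ of points lying in $[v_{\eta\cat j}]$ for infinitely many $j$ is comeager in $[u_{\sigma_\eta}]$. Pick $y\in Y\cap[s_0]$ outside all the sets $[u_{\sigma_\eta}]\setminus H_\eta$.

Let $E$ consist of those $\eta$ for which $y\in[v_{\eta\uhr i}]$ whenever $0<i\le|\eta|$. Each $\eta\in E$ has infinitely many immediate successors in $E$. So the nodes $\sigma_\eta$, $\eta\in E$, generate a Miller tree $q\le p$. For each $n$, the set $\{p_\eta:\eta\in E,\ |\eta|=n+1\}$ is predense below $q$. It follows that $q$ forces $y\in C$, and then also $y\in\dot O_n$ for all $n$.
\end{proof}

We use the following standard facts about the iterations in Theorem~\ref{thm:main}; see \cite{Abr,She} and compare \cite[Lemma~3.2]{HSZ}. They preserve cardinals and force $2^{\w_1}=\w_2$. For $\alpha<\w_2$, the model $V[G_\alpha]$ satisfies CH, and the rest of the forcing is equivalent there to the countable support iteration of the remaining iterands. Any $\w_1$ reals of $V[G]$ lie in some $V[G_\alpha]$. Finally, for each function $F\in V[G]$ from reals to reals, there are cofinally many $\alpha<\w_2$ with
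\begin{equation}\label{eq:refl}
F\uhr V[G_\alpha]\in V[G_\alpha]. \tag{$*$}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1)$\Rightarrow$(5). Some $p\in G$ forces, for some $\gamma<\w_2$, that $2^\w\cap V[G_\gamma]$ is non-meager in the final model. Increasing $\gamma$, we may assume that it bounds the support of $p$. Over $V[G_\gamma]$ it is then forced that no condition of any later iterand makes the reals of the preceding model meager. By Corollary~\ref{cor:dich} and Theorem~\ref{thm:iter}, every segment of the iteration above $\gamma$ has $(\dagger)$.

We may assume that all $R_f$ are dense $G_\delta$ sets. Take $\alpha\ge\gamma$ satisfying \eqref{eq:refl} for a function which sends a code of $f$ to a code of $R_f$. By Lemma~\ref{lem:cover}, the sets $f[R_f]$ with $f$ coded in $V[G_\alpha]$ cover $2^\w$. There are $\w_1$ such maps.

(5)$\Rightarrow$(3). Let $X$ be universally categorical. Choose comeager sets $R_f$ such that $R_f\cap f^{-1}[X]$ is Borel. By (5), $X$ is a union of $\w_1$ of the analytic sets $f[R_f\cap f^{-1}[X]]$. Every analytic set is a union of $\w_1$ Borel sets.

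(3)$\Rightarrow$(4) holds because $\mathfrak c^{\w_1}=\w_2$.

(4)$\Rightarrow$(2). Let $X$ be universally meager. By \cite[Theorem~1.1]{Zak2}, its preimage under any nowhere constant continuous map on a Polish space is meager. Given a continuous $f\colon\w^\w\to2^\w$, let $O$ be the union of the open sets on which $f$ is constant. Then $f^{-1}[X]\cap O$ is open and $f^{-1}[X]\setminus O$ is meager. Thus $X$, and likewise each of its subsets, is universally categorical. So $2^{|X|}\le\w_2$, which gives $|X|\le\w_1$.

(2)$\Rightarrow$(1) follows from Grzegorek's theorem.

Now suppose that cofinally many iterands are the Miller forcing. The modified statements imply the original ones, as they concern larger classes of sets. Assume (1). It is enough to show that every set $X$ with the restricted Baire property is universally categorical. This gives the modified (3) and (4). It also gives the modified (2), since Borel subsets of a perfectly meager set are countable.

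Suppose that $f^{-1}[X]$ lacks the Baire property. Passing to a basic open set, we may assume that $f^{-1}[X]$ and its complement are both everywhere non-meager. In particular, $f$ is nowhere constant. Consider a function which, given a code for a non-meager $G_\delta$ set, picks a point of that set in $f^{-1}[X]$ and another outside $f^{-1}[X]$. Applying \eqref{eq:refl}, we get $\alpha\ge\gamma$ such that $V[G_\alpha]$ contains a code of $f$ and sets $Y_0\sub f^{-1}[X]$ and $Y_1\sub\w^\w\setminus f^{-1}[X]$ which are everywhere non-meager there.

Let $\beta\ge\alpha$ be a Miller stage. By Lemma~\ref{lem:pres}, both sets are everywhere non-meager in $V[G_\beta]$. Lemma~\ref{lem:miller} gives a Cantor set $C$ in $V[G_{\beta+1}]$ on which $f$ is injective and in which both sets are everywhere non-meager. By Lemma~\ref{lem:pres} this remains true in $V[G]$. Hence $X\cap f[C]$ lacks the Baire property in the perfect set $f[C]$, a contradiction.
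\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:models}]
Both models are taken over GCH. Their iterands are the Miller forcing, used cofinally often, and in the second model also the forcings $\mathrm{PT}_H$. These have $(\dagger)$ by \cite[Lemma~2.5]{RZ} and \cite[Lemma~4.3]{HSZ}, so they are tame. By Theorem~\ref{thm:iter} and Lemma~\ref{lem:pres}, $\nonM=\w_1$ in both models. Apply Theorem~\ref{thm:main} and the perfect set theorem for Borel sets.
\end{proof}

\section{Rothberger spaces in a model with the Sacks property}

To prove Theorem~\ref{thm:gamma}, we first add a forcing $\JJ$ made of perfect sets and then force with this same poset $\w_2$ times. The generic reals will form the $\gamma$-set. The poset $\JJ$ is modeled on Jensen's forcing~\cite{Jen}, whose iterations were studied by Abraham~\cite{Abr84}. Our limit step follows the pattern of Miyamoto's preservation theorem for Souslin trees~\cite{Miy}.

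A \emph{piece} of a perfect set $T\sub2^\w$ is a nonempty set of the form $T\cap[s]$. Let $\QQ_0$ consist of the sequences $a=\la\cA_\xi:\xi<\delta\ra$, $0<\delta<\w_1$, of countable families of pairwise disjoint perfect sets, such that $\cA_0=\{2^\w\}$ and for $\xi<\eta<\delta$:
\begin{enumerate}
\item[(A1)] each member of $\cA_\eta$ is covered by finitely many members of $\cA_\xi$;
\item[(A2)] each piece of a member of $\cA_\xi$ contains a member of $\cA_\eta$.
\end{enumerate}
Ordered by end-extension, $\QQ_0$ is $\sigma$-closed, and under CH it has size $\w_1$.

Let $\JJ(a)$ be the set of all pieces of members of $\bigcup_{\xi<\delta}\cA_\xi$, ordered by inclusion. Pieces of members of $\cA_\xi$ are said to have \emph{level} $\xi$. By (A1) and disjointness,
\begin{equation}\label{eq:clopen}
S\cap S'\text{ is clopen in }S'\text{ if the level of }S\text{ is at most that of }S'. \tag{$**$}
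\end{equation}
Hence two members of $\JJ(a)$ are compatible exactly when they intersect. By (A1) and (A2), each $\cA_\xi$ is a maximal antichain.

Let $\FF(a)$ be the set of nonempty finite subsets of $\JJ(a)$. Put $v\le u$ if each member of $v$ is contained in a member of $u$, and each member of $u$ contains a member of $v$. A compact set $K$ \emph{realizes} $u$ if $K\sub\bigcup u$ and $K$ meets every member of $u$. If $K$ realizes $v\le u$, then it realizes $u$. A \emph{block} of a family of perfect sets is a nonempty finite union of pieces of its members.

\begin{lem}\label{lem:fusion}
Let $a\in\QQ_0$, let $B$ be a nonempty countable set, and let $\cD$ be a countable family of dense subsets of $\FF(a)$. There are pairwise disjoint perfect sets $T_{b,S}\sub S$, for $b\in B$ and $S\in\JJ(a)$, whose family $\cA$ has the following properties: $a\cat\la\cA\ra\in\QQ_0$, and every block of $\cA$ realizes a member of each $D\in\cD$.
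\end{lem}

\begin{proof}
For each level $\xi$ of $a$, add to $\cD$ the dense set of those $u$ whose members are all contained in members of $\cA_\xi$.

For each index $i=(b,S)$ we maintain a condition $u^i\in\FF(a)$, initially $\{S\}$. At each of $\w$ steps we strengthen finitely many of these conditions. The set $T_i$ will be the intersection of the successive values of $\bigcup u^i$. By compactness it realizes every value of $u^i$. We perform each of the following countably many tasks infinitely often.
\begin{itemize}
\item Given $i$, replace each member of $u^i$ by two disjoint pieces of diameter at most $2^{-n}$, where $n$ is the number of the step. This makes $T_i$ perfect.
\item Given $i\ne j$, shrink the members of $u^i$ and $u^j$ to pairwise disjoint pieces. This makes $T_i$ and $T_j$ disjoint.
\item Suppose we are given $D\in\cD$, a finite set $e$ of indices, and clopen sets $C_i\sub2^\w$ for $i\in e$. Shrink the members of all $u^i$, $i\in e$, to pairwise disjoint pieces, so that each member of $u^i$ is inside $C_i$ or disjoint from it. Let $u$ collect those of the first kind. If $u\neq\emptyset$, choose $v\le u$ in $D$, and replace each member of $u$ by the members of $v$ contained in it.
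\end{itemize}
The last task ensures that $\bigcup_{i\in e}(T_i\cap C_i)$, if nonempty, realizes a member of $D$. Every block has this form. Finally, (A1) follows from the dense sets added to $\cD$, and (A2) from $T_{b,S}\sub S$.
\end{proof}

By this lemma and $\sigma$-closure, $\QQ_0$ adds a sequence $\la\cA_\xi:\xi<\w_1\ra$. Let $\JJ$ and $\FF$ be the associated posets. The members of the new level in Lemma~\ref{lem:fusion} can be replaced by arbitrary perfect subsets without violating (A1) or (A2). So a density argument gives the following.

\begin{lem}\label{lem:thin}
For all $S\in\JJ$ and $h\in\w^\w\cap V$ there is $S'\in\JJ$ such that $S'\sub S$ and $|\{x\uhr h(n):x\in S'\}|\le2^n$ for every $n$. \qed
\end{lem}

A $\JJ$-generic filter $H$, over any model containing the sequence of levels, has a single new real $x$ in its intersection. Moreover, $H=\{S\in\JJ:x\in S\}$, since a set in $\JJ$ containing $x$ is compatible with all members of $H$. In particular, $x\in\bigcup\cA_\xi$ for every $\xi$.

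Let $\la\PP_\alpha,\dot\QQ_\alpha:\alpha<\w_2\ra$ be the countable support iteration which starts with $\QQ_0$ and uses $\JJ$ at every later stage. Let $x_\beta$ be the real added at stage $\beta\ge1$. We do not yet know that the iterands are proper; this will follow from the next lemma.

Fix a countable $M\prec H(\theta)$ containing the iteration, and $a\in\QQ_0\cap M$. Let $g\le a$ be the union of a descending sequence in $\QQ_0\cap M$ meeting all dense open sets in $M$. Its length is $\delta=M\cap\w_1$, and $\JJ(g)\sub M$. For each $\QQ_0$-name $\dot D\in M$ for a dense subset of $\FF$, the condition $g$ decides $\dot D\cap M$ to be a dense subset of $\FF(g)$. Apply Lemma~\ref{lem:fusion} to $g$, these dense sets, and $B=M\cap\w_2$. We get
\[
\cA=\{T_{\beta,S}:\beta\in M\cap\w_2,\ S\in\JJ(g)\}\quad\text{and}\quad q^*=g\cat\la\cA\ra.
\]
From now on, blocks are blocks of $\cA$. A block is \emph{generic over} a model $N$ if it realizes a member of $D\cap N$ for each dense $D\sub\FF$ in $N$. For the elementary submodels below it is enough to check open dense sets. Put $Y_\alpha=\{x_\beta:\beta\in M,\ 1\le\beta<\alpha\}$.

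\begin{defn}
Let $\alpha\in M$ and $1\le\alpha\le\w_2$. A condition $q\in\PP_\alpha$ is \emph{good} if it is $(M,\PP_\alpha)$-generic, $q(0)=q^*$, and $q$ forces:
\begin{enumerate}
\item[(G1)] for each $\beta\in M\cap[1,\alpha)$ there is $S\in\JJ(g)$ with $x_\beta\in T_{\beta,S}$;
\item[(G2)] every block disjoint from $Y_\alpha$ is generic over $M[G_\alpha]$.
\end{enumerate}
\end{defn}

By construction, $q^*\in\PP_1$ is good. A good condition forces $M[G_\alpha]\cap V=M$ and $\JJ\cap M[G_\alpha]=\JJ(g)$.

\begin{lem}\label{lem:good}
Let $1\le\alpha\le\beta\le\w_2$ belong to $M$. Suppose that a good $q\in\PP_\alpha$ forces $\dot p\in\PP_\beta\cap M$ and $\dot p\uhr\alpha\in\dot G_\alpha$. Then there is a good $q'\in\PP_\beta$ with $q'\uhr\alpha=q$ which forces $\dot p\in\dot G_\beta$.
\end{lem}

\begin{proof}
We use induction on $\beta$, the case $\alpha=\beta$ being trivial.

\emph{Successor step.} By the induction hypothesis we may assume that $\beta=\alpha+1$. Work in $V[G_\alpha]$ with $q\in G_\alpha$, and put $N=M[G_\alpha]$. The last coordinate of $\dot p$ is interpreted as some $S\in\JJ(g)$. Let $q'(\alpha)$ be a name for $T=T_{\alpha,S}$. Then $q'$ forces (G1) and $\dot p\in\dot G_\beta$.

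By (G1) for $q$, the block $T$ misses $Y_\alpha$, so it is generic over $N$. If $D\in N$ is dense in $\JJ$, then $\{u\in\FF:u\sub D\}$ is dense in $\FF$. Hence finitely many members of $D\cap N$ cover $T$. Therefore $T$ is an $(N,\JJ)$-generic condition, and $q'$ is $(M,\PP_\beta)$-generic.

To check (G2), let $H\ni T$ be $\JJ$-generic over $V[G_\alpha]$. Let $K$ be a block missing $Y_\alpha\cup\{x_\alpha\}$, and let $\dot D\in N$ be a $\JJ$-name for an open dense subset of $\FF$. Choose $s\sub x_\alpha$ with $[s]\cap K=\emptyset$. The block $K'=K\cup(T\cap[s])$ misses $Y_\alpha$, so it is generic over $N$.

In $V[G_\alpha]$, let $E$ consist of the conditions $v_0\cup v_1\in\FF$ such that
\begin{itemize}
\item the members of $v_0$ are contained in $[s]$, and those of $v_1$ miss $[s]$;
\item if $v_1\ne\emptyset$, then every member of $v_0$ forces $v_1\in\dot D$.
\end{itemize}
Then $E\in N$, and $E$ is dense. Indeed, the first requirement is met by shrinking. For the second, go through the members of $v_0$ one at a time, strengthening the current member and $v_1$ so that the former forces $v_1\in\dot D$. Since $\dot D$ is open, the earlier steps are not spoiled.

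Thus $K'$ realizes some $v_0\cup v_1\in E\cap N$. It follows that $K$ realizes $v_1$ and that $x_\alpha$ lies in a member of $v_0$. This member belongs to $H$, so $v_1\in\dot D^H$, as required.

\emph{Limit step.} Choose ordinals $\alpha=\alpha_0<\alpha_1<\cdots$ of $M$ cofinal in $M\cap\beta$. Let $\{E_n:n\in\w\}$ list the open dense subsets of $\PP_\beta$ in $M$. Let $\{(K_n,\dot D_n):n\in\w\}$ list the pairs consisting of a block and a $\PP_\beta$-name in $M$ for a dense subset of $\FF$.

Put $q_0=q$ and $\dot p_{-1}=\dot p$. We construct good $q_n\in\PP_{\alpha_n}$ and $\PP_{\alpha_n}$-names $\dot p_n$ such that $q_{n+1}\uhr\alpha_n=q_n$ and $q_n$ forces:
\begin{enumerate}
\item[(i)] $\dot p_n\in E_n\cap M$, $\dot p_n\le\dot p_{n-1}$, and $\dot p_n\uhr\alpha_n\in\dot G_{\alpha_n}$;
\item[(ii)] if $K_n$ misses $Y_{\alpha_n}$, then $K_n$ realizes some $u\in\FF(g)$ such that $\dot p_n\Vdash_{\PP_\beta}u\in\dot D_n$.
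\end{enumerate}
Suppose that $q_n$ is good and forces $\dot p_{n-1}\uhr\alpha_n\in\dot G_{\alpha_n}$. Work in $V[G_{\alpha_n}]$ with $q_n\in G_{\alpha_n}$. By genericity of $q_n$, there is $r\le p_{n-1}$ in $E_n\cap M$ with $r\uhr\alpha_n\in G_{\alpha_n}$. If $K_n$ meets $Y_{\alpha_n}$, put $p_n=r$. Otherwise consider
\[
D'=\{u\in\FF:\exists r'\le r\ (r'\uhr\alpha_n\in G_{\alpha_n}\text{ and }r'\Vdash_{\PP_\beta}u\in\dot D_n)\}.
\]
This set belongs to $M[G_{\alpha_n}]$. It is dense, since $r$ is a condition in the quotient $\PP_\beta/G_{\alpha_n}$ and $\dot D_n$ is forced to be dense. By (G2), $K_n$ realizes some $u\in D'\cap M[G_{\alpha_n}]$. Elementarity gives a witness $r'\in M[G_{\alpha_n}]\cap V=M$, and we put $p_n=r'$. This defines $\dot p_n$. The induction hypothesis, applied to $q_n$ and $\dot p_n\uhr\alpha_{n+1}$, gives $q_{n+1}$.

Let $q'=\bigcup_nq_n$, with trivial coordinates from $\sup_n\alpha_n$ on. It forces $\dot p_n\uhr\alpha_k\in\dot G_{\alpha_k}$ for all $k$, and that the support of $\dot p_n$ is contained in $M$. As in the proof of the preservation of properness \cite[\S2]{Abr}, it therefore forces $\dot p_n\in\dot G_\beta$ for all $n$. By (i), $q'$ is $(M,\PP_\beta)$-generic and forces $\dot p\in\dot G_\beta$. It inherits (G1) from the $q_n$. A block missing $Y_\beta$ misses each $Y_{\alpha_n}$, so (ii) gives (G2).
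\end{proof}

Given $p\in\PP_\alpha$ and finitely many names, we can choose $M$ containing them and $\alpha$, start with $a=p(0)$, and apply the lemma to $q^*$ and $p$. So, when discussing finitely many objects of $V[G_\alpha]$, we may assume by density that they belong to $M[G_\alpha]$ and that $G_\alpha$ contains a condition good for $M$. We do so in the next two proofs. Note that then $\cA=\cA_\delta$.

\begin{lem}\label{lem:sacks}
For $1\le\alpha<\w_2$, the forcing $\JJ$ is ccc and has the Sacks property in $V[G_\alpha]$. Consequently, $\PP_{\w_2}$ is proper and has the Sacks property.
\end{lem}

\begin{proof}
Countable support iterations of proper forcings with the Sacks property are proper and have the Sacks property \cite[Chapter~VI]{She}. So we may assume inductively that $\PP_\alpha$ has both properties.

Let $A\in M[G_\alpha]$ be a maximal antichain of $\JJ$, and let $S\in A$. The set $S$ has uncountable intersection with some member of $\cA$, which by (G1) contains at most one point of $Y_\alpha$. Hence $S$ meets a block $K$ disjoint from $Y_\alpha$. By (G2), finitely many members of $A\cap M[G_\alpha]$ cover $K$. One of them meets $S$, so it equals $S$. Thus $A\sub M[G_\alpha]$, and $A$ is countable.

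Next let $S\in\JJ$ and a $\JJ$-name $\dot z$ for an element of $\w^\w$ belong to $M[G_\alpha]$. The block $T=T_{\alpha,S}$ misses $Y_\alpha$. By (G2), for each $n$ it is covered by finitely many members of $\JJ(g)$ deciding $\dot z(n)$. Their traces on $T$ are clopen by \eqref{eq:clopen}. So there is $h\in\w^\w$ such that every piece $T\cap[s]$ with $|s|\ge h(n)$ decides $\dot z(n)$. Since $\PP_\alpha$ is $\w^\w$-bounding, we may take $h\in V$. Lemma~\ref{lem:thin} now gives a condition below $T$ which leaves at most $2^n$ possible values for $\dot z(n)$, for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
By Lemma~\ref{lem:sacks}, the iteration has the required form and the Sacks property. In particular it preserves cardinals and forces $\operatorname{cof}(\mathcal N)=\w_1$, hence $\nonM=\w_1$; see \cite{BJ}. The set
\[
X=\{x_\beta:1\le\beta<\w_2\}
\]
has size $\w_2$. It meets each $S\in\JJ$, since $S$ can be placed at a coordinate outside the support of a given condition.

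Let $\cU\in M[G]$ be an $\w$-cover of $X$, and put $Y=Y_{\w_2}$. We have $X\sub\bigcup\cA$. By (G1), each member of $\cA$ contains at most one point of $Y$. Therefore $\bigcup\cA\setminus Y$ is the union of an increasing sequence of blocks $K_n$. Write $Y$ as an increasing union of finite sets $F_n$. Each $F_n$ belongs to $M[G]$, and hence so does
\[
D_n=\Bigl\{u\in\FF:F_n\cup\bigcup u\sub U\text{ for some }U\in\cU\Bigr\}.
\]
This set is dense. Indeed, given $u$, pick a point of $X$ in each member of $u$. Choose $U\in\cU$ containing these points and $F_n$, and shrink each member of $u$ to a piece inside $U$.

By (G2), $K_n$ realizes a member of $D_n$. So there is $U_n\in\cU$ with $F_n\cup K_n\sub U_n$. Every point of $X$ lies in almost all $U_n$, and thus $X$ is a $\gamma$-set.
\end{proof}

\section{Hurewicz spaces in the Miller model}

A \emph{Sierpi\'nski set} is an uncountable set meeting each null set in a countable set. Judah and Shelah~\cite{JS} showed that the Miller model has none. Nevertheless, a Sierpi\'nski set of the ground model can remain Hurewicz there. We use the known fact that non-null sets of the ground model remain non-null in the Miller model \cite[Theorems~6.3.13 and~7.3.47]{BJ}. The covering of $F_\sigma$ null sets below is an argument from the work of Bartoszy\'nski and Shelah~\cite{BS92}; a similar one appears in \cite[\S2]{Goto}.

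\begin{proof}[Proof of Theorem~\ref{thm:hur}]
Using CH in $V$, take a Sierpi\'nski set $X\sub2^\w$ closed under finite modifications. In $V[G]$ it is non-null, so it has outer measure one by the zero-one law. Since Rothberger sets are null, $X$ is not Rothberger. It is totally imperfect because $|X|=\w_1<\mathfrak c$.

Let $R\supseteq X$ be a $G_\delta$ set in $V[G]$. Its complement is the union of an increasing sequence of compact null sets $F_n$. Let $\mathcal C_n$ be the countable discrete space of clopen sets of measure at most $2^{-n}$, and choose $C_n\in\mathcal C_n$ containing $F_n$. The sequences which agree with $\la C_n:n\in\w\ra$ infinitely often form a comeager subset of $\prod_n\mathcal C_n$. By Theorem~\ref{thm:iter} and Lemma~\ref{lem:pres}, one of them, say $\la C'_n:n\in\w\ra$, belongs to $V$.

The set $Z=\bigcap_k\bigcup_{n\ge k}C'_n$ is a null $G_\delta$ set coded in $V$, and it contains every $F_n$. Hence $X\cap Z$ is countable, and
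\[
X\sub(2^\w\setminus Z)\cup(X\cap Z)\sub R.
\]
The middle set is $\sigma$-compact, so $X$ is Hurewicz.
\end{proof}

\section{Comments and open questions}

\subsection*{On tame forcings}
The measurable cardinal in Theorem~\ref{thm:tame}(d) is used only for the determinacy of the game $\game^*$. We do not know whether it is needed.

\begin{prob}
Does ZFC prove that every Suslin proper forcing is tame?
\end{prob}

\subsection*{On the inequality $\mathfrak u<\mathfrak g$}
Problem~6.3 of \cite{HSZ} asks whether $\mathfrak u<\mathfrak g$ bounds by $\w_1$ the size of universally meager sets, or of totally imperfect Hurewicz sets. As recalled there, the Blass--Shelah model satisfies $\mathfrak u<\mathfrak g$ and $\nonM=\w_2$. Grzegorek's theorem therefore answers the first question negatively. Our results do not settle the second, but Theorem~\ref{thm:gamma} suggests the following version of it.

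\begin{prob}
Is $\mathfrak u<\mathfrak g$ consistent with the existence of a $\gamma$-set of size $\w_2$?
\end{prob}

\end{document}
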